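\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tcol}{\mathcal{T}}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\host}{host}
\DeclareMathOperator{\Span}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Encodings for Two-Dimensional Range Top-$k$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 2D range top-$k$ encoding problem: represent an $m\times n$ array, with $m\le n$ and $N=mn$ entries, so that the positions of the $k$ largest entries of any rectangle can be listed in sorted order after the array has been discarded. The known encodings take $\Oh(N\min\{m+\log k,\log n\})$ bits, against a lower bound of $\Omega(N\log(mk))$, and it was left open whether efficient queries are possible in $o(N\log n)$ bits even for $m=o(\log n)$ [Jo et al., Algorithmica 2021]. We settle both the space and the query time. The optimal size of an encoding is $N\log\min\{mk,\sqrt{Nk}\}\pm\Oh(N)$ bits, for all $m$, $n$ and $k\le N$. Moreover, an encoding of asymptotically optimal size lists the $r\le k$ largest entries of any rectangle, in sorted order, in $\Oh(r)$ time.
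\end{abstract}

\section{Introduction}

A \emph{range top-$k$ query} on an array specifies a range and asks for the positions of its $k$ largest entries, from the largest down. The range is an interval if the array is one-dimensional, and an axis-parallel rectangle if it is two-dimensional. For $k=1$ this is the range maximum query (RMQ). A \emph{range selection} query asks only for the position of the $r$-th largest entry, for some $r\le k$.

We work in the \emph{encoding} model, where $k$ is fixed in advance and the query algorithm cannot read the array. The ranks of all entries always form an encoding, but they may say much more than the queries can ever reveal. This leads to two questions: how many bits do the answers contain, and can a representation of about that size be queried quickly? For top-$k$ queries both have been answered in one dimension. We answer them in two.

\subsection{Previous results}

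\paragraph{1D case.}
Fischer and Heun~\cite{FH} encode RMQ on an array of length $n$ in $2n+o(n)$ bits with constant query time. Brodal et al.~\cite{BFGL} answer sorted top-$k$ queries in $\Oh(k)$ time using $\Oh(n\log n)$ bits. Grossi et al.~\cite{GINRS} achieve the same time with the asymptotically optimal $\Oh(n\log k)$ bits, and Gawrychowski and Nicholson~\cite{GN} determined the optimal size up to lower-order terms.

\paragraph{2D case.}
Let the array be $m\times n$, with $m\le n$, $N=mn$ and $1\le k\le N$. For RMQ, $\Omega(N\log m)$ bits are necessary~\cite{DLW,BDR}, and $\Oh(N\log m)$ bits suffice if a query may decode everything~\cite{BBD}. Recently, Gawrychowski, G\'orkiewicz and Satti~\cite{GGS} obtained $\Oh(\kappa N(\log m+\log\log n))$ bits and $\Oh(\log^{1/\kappa}n)$ query time, for any $\kappa\in[1,\log\log n]$.

General $k$ was studied by Jo, Lingala and Satti~\cite{JLS}. They noted a lower bound of $\Omega(N\log(mk))$ bits, and for general $m$ they gave two upper bounds:
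\begin{itemize}
\item $\Oh(N\log n)$ bits, with the $k$ positions reported \emph{unsorted} in $\Oh(k)$ time, and
\item $m\log\binom{(k+1)n}{n}+2nm(m-1)+o(n)=\Oh(N(m+\log k))$ bits, with no efficient queries.
\end{itemize}
In the second bound, the dependence of the cost per entry on $m$ is exponentially larger than in the lower bound. They asked whether sorted queries can be supported efficiently in less than $\Oh(N\log n)$ bits when $m=o(\log n)$. We first determine the space up to a constant number of bits per entry.

\begin{theorem}\label{thm:count}
Let $M=\min\{mk,\sqrt{Nk}\}$. The optimal worst-case size of a top-$k$ encoding of an $m\times n$ array is $N\log M\pm\Oh(N)$ bits, where the hidden constant is absolute.
\end{theorem}

Thus the coefficient of $N\log k$ drops from $1$ to $1/2$ at $k=n/m$. We have $M\ge\sqrt{mk}$, and $m\lfloor n/2\rfloor$ bits are needed just to order disjoint pairs of neighbouring entries, so the optimal size is $\Theta(N\log(2mk))$. Our second result attains it with optimal reporting time.

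\begin{theorem}\label{thm:main}
For every constant $\epsilon\in(0,1]$ there is an encoding of $\Oh(N\log(2mk))$ bits that, given a rectangle $R$ and $r\le\min\{k,|R|\}$, lists the positions of the $r$ largest entries of $R$ in sorted order in $\Oh(r)$ time. It finds the position of the $r$-th largest entry alone in $\Oh(r^\epsilon)$ time.
\end{theorem}

This answers the question of Jo et al.: the space is $o(N\log n)$ whenever $mk=n^{o(1)}$, and otherwise no encoding is that small. The theorem also improves on~\cite{JLS} for square arrays, since the output is sorted, and at $k=1$ it removes the trade-off of~\cite{GGS}. All bounds hold in the worst case. We do not optimise the construction time, and we do not claim that the selection time is optimal.

\paragraph{Overview.}
Section~\ref{sec:count} proves Theorem~\ref{thm:count}. The rest of the paper builds on the main idea of~\cite{GGS}. There, a query is reduced to comparing points that are \emph{active} in a common node of a tree over the columns; activity persists down the tree, and the active points form few monotone sequences. Section~\ref{sec:reduction} reduces a top-$k$ query to merging $\Oh(1)$ sorted lists. To merge them we need constant-time comparisons, which the repeated lifting steps of~\cite{GGS} do not give in optimal space. In Section~\ref{sec:hosts} we therefore define activity for whole blocks of columns, separately for every weight threshold, and use its persistence to place each block in only four small groups at a time. Section~\ref{sec:compare} compares points by their ranks in these groups. Section~\ref{sec:primitives} supplies three standard local primitives.

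\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[i\dd j]=\{i,\dots,j\}$. Positions of the array are called \emph{points}, and the entry at $p$ is its \emph{weight} $w(p)$. Ties are broken by position, so we may assume that the weights are $1,\dots,N$. The smallest rectangle containing $p$ and $q$ is $\rect(p,q)$. We say that $(i,j)$ \emph{dominates} $(i',j')$ if $i\ge i'$ and $j\ge j'$. The \emph{answer table} of an array maps every rectangle $R$ to the sorted list of its $\min\{k,|R|\}$ heaviest points. The optimal size of an encoding is the logarithm of the number of answer tables, rounded up.

\begin{definition}[decisive pair]
Two distinct points $p,q$ form a \emph{decisive pair} if fewer than $k$ points of $\rect(p,q)$ are heavier than both.
\end{definition}

\begin{observation}\label{obs:decisive}
Each of the $k$ heaviest points of a rectangle forms a decisive pair with every other point of that rectangle. Conversely, the heavier point of a decisive pair $p,q$ occurs in the answer for $\rect(p,q)$, and is the first of the two to do so.
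\end{observation}

Queries run on a word RAM with $\Theta(\log N)$-bit words. We use the following representations. Their lookup tables are shared by all instances and fit in $\Oh(N)$ bits.

\begin{lemma}[\cite{RRR}]\label{lem:sets}
A set of $s\ge1$ elements of $[1\dd U]$ can be stored in $\Oh(s\log(2U/s))$ bits so that its $i$-th smallest element, and the rank of a given member, are found in $\Oh(1)$ time. A bit vector of length $U$ can be stored in $\Oh(U)$ bits with $\Oh(1)$-time rank and select.
\end{lemma}

\begin{lemma}\label{lem:sum}
If at most $t$ nonempty subsets of $[1\dd U]$ have total size at most $2U$, then Lemma~\ref{lem:sets} stores all of them in $\Oh(U\log(2t))$ bits.
\end{lemma}
\begin{proof}
Since $\log x\le x$, we have $s\log(2U/s)=s\log t+s\log\frac{2U}{ts}\le s\log t+2U/t$. Sum this over the sets.
\end{proof}

\section{Counting the Answer Tables}\label{sec:count}

\subsection{The Upper Bound}

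We describe the answer table by a sparse acyclic digraph and record only its in-degrees. It is classical that in-degrees determine an acyclic orientation of a \emph{known} graph (see~\cite{KS} for the resulting bounds). Here the graph itself depends on the weights and must be recovered too. For $k=1$, the next definition is the adjacency relation of Brodal et al.~\cite{BBD}.

\begin{definition}[closeness]
Distinct points $p,q$ of a set $X$ are \emph{close in $X$} if $\rect(p,q)$ contains fewer than $k$ points of $X\setminus\{p,q\}$. The set of points close to $p$ in $X$ is $C_X(p)$.
\end{definition}

\begin{lemma}\label{lem:degree}
For arrays of any shape and any $k$, we have $|C_X(p)|\le4mk$. If $m\le n$ and $k\le N$, then $|C_X(p)|=\Oh(M)$.
\end{lemma}
\begin{proof}
Let $Y$ consist of the points of $C_X(p)$ that dominate $p$; the other three quadrants are symmetric. Every point of $Y$ dominates fewer than $k$ other points of $Y$. Hence each row has at most $k$ points of $Y$, and $|Y|\le mk$.

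It remains to treat $k>n/m$, where $g=\lceil\sqrt{N/k}\rceil\le m$. Cut the array into a $g\times g$ grid of nearly equal cells, each with at most $4N/g^2\le4k$ points. On any of the $2g-1$ diagonals of the grid, consider the last cell meeting $Y$. Its points dominate all earlier cells of the diagonal, so the diagonal has at most $5k$ points of $Y$. Thus $|Y|\le10gk=\Oh(\sqrt{Nk})$.
\end{proof}

For a set $X$ with distinct weights $w$, define the digraph $G_w$ as follows. Delete the points from the lightest to the heaviest, and just before deleting $p$, draw an arc from $p$ to every point close to it in the current set. All arcs lead to heavier points.

\begin{lemma}\label{lem:determines}
If $X$ is the whole array, then $G_w$ determines the answer table.
\end{lemma}
\begin{proof}
We show by induction on $|\rect(p,q)|$ that $G_w$ has a path from $p$ to $q$ whenever $p,q$ is decisive and $w(p)<w(q)$. If no weight in $\rect(p,q)$ lies strictly between $w(p)$ and $w(q)$, then $p\to q$ is an arc. Otherwise let $z$ be the heaviest point with such a weight. The rectangle $\rect(p,z)$ misses $q$, so all its points heavier than $z$ are heavier than $q$. The rectangle $\rect(z,q)$ misses $p$. Hence $p,z$ and $z,q$ are decisive pairs spanning smaller rectangles, and we concatenate their paths.

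If $G_{w'}=G_w$, then $w'$ therefore agrees with $w$ on all pairs decisive for $w$. By Observation~\ref{obs:decisive}, the answers agree on every rectangle.
\end{proof}

\begin{lemma}\label{lem:indegree}
For a fixed set $X$, the in-degrees of the points determine $G_w$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:commute}
\text{if distinct $p,z\in Y$ are not close in $Y$, then } C_{Y\setminus\{z\}}(p)=C_Y(p).
\end{equation}
Deleting $z$ keeps close pairs close. Suppose that it makes a new point $q$ close to $p$. Then $z\in\rect(p,q)$, and $\rect(p,q)$ has fewer than $k$ points of $Y\setminus\{p,q,z\}$. Since $\rect(p,z)\subseteq\rect(p,q)\setminus\{q\}$, the point $z$ is close to $p$ in $Y$, a contradiction.

Suppose that $p$ and $z$ are consecutive in the order of weights and not joined by an arc. By~\eqref{eq:commute}, applied to both points, exchanging their weights does not change the digraph. A point of in-degree zero can therefore be moved to the bottom of the order without changing the digraph.

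Now let $G_w$ and $G_{w'}$ have equal in-degrees. Choose a point $p$ of in-degree zero and move it to the bottom in both orders. Its out-neighbourhood is then $C_X(p)$ in both digraphs. Removing $p$ leaves the digraphs of the two induced orders on $X\setminus\{p\}$, again with equal in-degrees. They coincide by induction on $|X|$.
\end{proof}

If all out-degrees are at most $\Delta$, the in-degrees sum to at most $\Delta N$. The number of answer tables is then at most
\begin{equation}\label{eq:count}
\binom{(\Delta+1)N}{N}\le\bigl(e(\Delta+1)\bigr)^N .
\end{equation}
With Lemma~\ref{lem:degree}, this gives the upper bound of Theorem~\ref{thm:count}.

\subsection{The Lower Bound}

As in the lower bounds for RMQ~\cite{DLW,BDR}, we make the queries compare entries on two anti-diagonals. To obtain the leading constant, we use the entire array and replace entries by cells of $\Theta(k)$ points. We count with a known bound, whose short proof we recall.

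\begin{lemma}[\cite{GKKS}, see also~\cite{KS}]\label{lem:acyclic}
Every simple graph has at least $\prod_v\frac{\deg(v)+1}{e}$ acyclic orientations.
\end{lemma}
\begin{proof}
Insert the vertices in uniformly random order. A vertex with $j$ earlier neighbours extends each acyclic orientation in at least $j+1$ ways, by insertion into a fixed topological order. For a vertex of degree $d$, the number $j$ is uniform on $[0\dd d]$, so the expectation of $\log(j+1)$ is $\frac{\log((d+1)!)}{d+1}\ge\log\frac{d+1}{e}$. Sum over the vertices.
\end{proof}

\paragraph{Cells.}
Put $k_0=\lceil k/2\rceil$. If $k_0\le n/m$, let $a=1$ and $b=k_0$. Otherwise let $a=\lfloor\sqrt{k_0m/n}\rfloor$ and $b=\lfloor\sqrt{k_0n/m}\rfloor$. In both cases
\[
1\le a\le m,\qquad 1\le b\le n,\qquad 2ab\le k+1,\qquad \min\{mb,na\}\ge M/3 .
\]
Cut the rows into $g=\lceil m/a\rceil$ nearly equal intervals, and the columns into $h=\lceil n/b\rceil$. Every resulting cell has between $ab/16$ and $ab$ points. With $\mu=\min\{g,h\}$, we have $ab\mu\ge M/3$ and $abgh\le4N$.

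Index the cells by $(x,y)\in[0\dd g-1]\times[0\dd h-1]$ and let $S=g+h-2$. The \emph{level} of a cell is $|2(x+y)-S|$. Two cells, possibly equal, are \emph{partners} if they have the same level and one dominates the other. Let $F$ be the graph joining two distinct points whenever their cells are partners.

\paragraph{Orientations give distinct tables.}
Edges of $F$ stay within a level. Hence every acyclic orientation of $F$ is induced by some weights in which higher levels are heavier than lower ones. Consider an edge $pq$. Any cell meeting $\rect(p,q)$, other than the cells of $p$ and $q$, has its coordinate sum strictly between theirs, and so has a lower level. At most $2ab-2<k$ points of $\rect(p,q)$ are thus heavier than both $p$ and $q$. The pair is decisive, and the answer table reveals the direction of the edge.

\paragraph{Degrees.}
Take a cell with $\sigma=x+y\le S/2$. The cell $(x',S-\sigma-x')$ exists and is its partner whenever $\max\{x,g-1-\sigma\}\le x'\le\min\{g-1,S-\sigma-y\}$. The number of such $x'$ is
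\[
\nu(x,y)=1+\min\{g-1-x,\ h-1-y,\ \sigma,\ S-2\sigma\}.
\]
Extend $\nu$ to the other cells by central symmetry. Every point in a cell then satisfies $\deg(p)+1\ge\nu ab/16$.

Each of the four terms in the minimum is a nonnegative integer, and takes any given value on at most $\max\{g,h\}=gh/\mu$ cells. So at most $8t\,gh/\mu$ cells have $\nu\le t$, and
\[
\sum_{\text{cells}}\max\{0,\log(\mu/\nu)\}\le\sum_{j\ge0}\bigl|\{\text{cells with }\nu\le\mu/2^j\}\bigr|\le16gh .
\]
It follows that
\[
\sum_p\log(\deg(p)+1)\ge N\log\frac{ab\mu}{16}-16abgh\ge N\log M-\Oh(N).
\]
Lemma~\ref{lem:acyclic} now completes the proof of Theorem~\ref{thm:count}.

\section{Reducing a Query to Decisive Pairs}\label{sec:reduction}

From now on $N$ exceeds a suitable constant, and $m,n$ are powers of two; padding with light points at most quadruples $N$. We write
\[
D=2mk\qquad\text{and}\qquad\lambda=\lceil\log\log N\rceil .
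\]
This section derives Theorem~\ref{thm:main} from the next lemma, which is proved in Sections~\ref{sec:hosts} and~\ref{sec:compare}.

\begin{lemma}\label{lem:compare}
There is an encoding of $\Oh(N\log D)$ bits that, given two distinct points, returns one of them in $\Oh(1)$ time. If the pair is decisive, it returns the heavier one.
\end{lemma}

Wrong answers on other pairs will be harmless. Suppose that we have $\Oh(1)$ points of a rectangle $R$, and that the heaviest of them is among the $k$ heaviest points of $R$. By Observation~\ref{obs:decisive} it wins every comparison in which it takes part. A \emph{scan} that always keeps the winner therefore finds it in $\Oh(1)$ time.

\subsection{Local Primitives}

For a power of two $t$, cutting an array after every $t$-th row and column divides it into \emph{$t$-tiles}; a side shorter than $t$ is not cut. The first primitive reduces a query to tiles, and the other two answer it inside a tile. They are constructed in Section~\ref{sec:primitives}. All side lengths below are powers of two.

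\begin{lemma}\label{lem:split}
Consider an array with $s$ points and sides at most $\ell$. Let $\kappa\ge1$ be an integer and let $t\ge\kappa\log^3(2\ell)$ be a power of two. There is a structure of $\Oh(s)$ bits that partitions any rectangle, in $\Oh(1)$ time, into $\Oh(1)$ rectangles. Each of them lies in one $t$-tile, or comes with a stored sorted list of its $\kappa$ heaviest points (all its points, if it has fewer).
\end{lemma}

\begin{lemma}\label{lem:tiny}
Fix a shape with at most $m$ rows and $s=\lambda^{\Oh(1)}$ points. With one shared table of $o(N)$ bits, every array of this shape can be encoded in $\Oh(s\log D)$ bits so that, in $\Oh(1)$ time, we can order a decisive pair or find the $r$-th heaviest point of a rectangle for $r\le k$.
\end{lemma}

\begin{lemma}\label{lem:tile}
For constant $\delta>0$, an array with $s$ points can be encoded in $\Oh(s\log(2s))$ bits so that the $r$-th heaviest point of a rectangle is found in $\Oh(s^\delta)$ time, and its $r$ heaviest points are listed in sorted order in $\Oh(s^\delta+r)$ time.
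\end{lemma}

\subsection{The Reduction}

\paragraph{Stored structures.}
As in one-dimensional sorted reporting~\cite{BFGL}, we prepare for a doubly exponential sequence of output sizes. Let $\kappa_0=\min\{k,\lambda\}$ and $\kappa_{j+1}=\min\{k,\kappa_j^2\}$, stopping when $k$ is reached. For each $j$, let $T_j$ be the least power of two with $T_j\ge\kappa_j\log^3(2n)$, and $t_j$ the least one with $t_j\ge\kappa_j\log^3(2T_j)$.

We apply Lemma~\ref{lem:split} to the whole array with parameters $\kappa_j,T_j$, and to each $T_j$-tile with parameters $\kappa_j,t_j$. Since $\log(2T_j)=\Oh(\log\kappa_j+\lambda)$, each of the resulting inner tiles has $\Oh(\max\{\kappa_j,\lambda\}^8)$ points. For $j=0$ we encode the inner tiles by Lemma~\ref{lem:tiny}. For $j\ge1$ we have $\kappa_j\ge\lambda$, and we encode them by Lemma~\ref{lem:tile} with $\delta=\epsilon/32$. Here and later, structures for subarrays of the same shape are padded to a common length, so that their addresses can be computed. We also store one copy of the encoding of Lemma~\ref{lem:compare}.

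\paragraph{Query algorithm.}
Given $R$ and $r$, take the least $j$ with $\kappa_j\ge r$; it is found in $\Oh(\log(2r))$ steps. Two rounds of Lemma~\ref{lem:split} partition $R$ into $c=\Oh(1)$ pieces, each having a stored list or lying in an inner tile. If $j\ge1$, then $\kappa_j\le\kappa_{j-1}^2<r^2$, so an inner tile has $\Oh(r^{16})$ points. View each piece as a list in decreasing order of weight. In all cases we can produce its first $r$ items in $\Oh(r)$ time, or any one of them in $\Oh(r^{\epsilon/2})$ time.

To report the $r$ heaviest points, we merge the lists for $r$ steps. In each step the heaviest of the current heads is among the $k$ heaviest points of $R$, so a scan finds it. The total time is $\Oh(r)$.

To select the $r$-th heaviest point, called the \emph{target}, we discard prefixes in the usual way for sorted lists (cf.~\cite{FJ}). We maintain that all discarded points are heavier than the target, and that the target is the $\rho$-th heaviest remaining point; initially $\rho=r$. Let $h=\max\{1,\lceil(\rho-1)/c\rceil\}$, and probe the $h$-th remaining item of every list that has one. Some list does, as $c(h-1)<\rho$, and every probe is among the first $r-\rho+h\le r$ items of its list.

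At most $c(h-1)$ remaining points are heavier than the heaviest probe $z$. So $z$ is at least as heavy as the target, and a scan finds it. If $\rho=1$, then $z$ is the target. Otherwise $c(h-1)\le\rho-2$, so $z$ is strictly heavier than the target. We then discard $h$ items of its list and subtract $h$ from $\rho$. This multiplies $\rho-1$ by at most $1-1/c$, so the total time is $\Oh(r^{\epsilon/2}\log(2r))=\Oh(r^\epsilon)$.

\paragraph{Space analysis.}
The structures of Lemma~\ref{lem:split} take $\Oh(N)$ bits for each $j$. The inner tiles take $\Oh(N\log D)$ bits for $j=0$, and $\Oh(N\log\kappa_j)$ bits for $j\ge1$. The numbers $\log\kappa_j$ double in every step but possibly the last, so $\sum_j\log(2\kappa_j)=\Oh(\log(2k))$. Together with Lemma~\ref{lem:compare}, the space is $\Oh(N\log D)$, as Theorem~\ref{thm:main} requires.

\section{Active Blocks and Hosts}\label{sec:hosts}

This section and Section~\ref{sec:baseline} will also be applied to narrow subarrays, so they do not assume $m\le n$ or $k\le mn$. The weights are the ranks $1,\dots,mn$ within the array at hand.

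Fix a power of two $B\le n$ and divide the array into $L=n/B$ \emph{blocks} of $B$ consecutive columns. A \emph{cut} is a vertical line at the left or right end of a block. Given a \emph{threshold} $\theta\in[1\dd mn]$, a point is \emph{heavy} if its weight is at least $\theta$. Visibility, links, activity and hosts, defined below, all depend on $\theta$.

\begin{definition}[visibility and links]
A block $\beta$ is \emph{visible} from a cut $c$ if, in some row, $\beta$ has a heavy point and fewer than $k$ heavy points lie between $\beta$ and $c$. Two distinct blocks form a \emph{link} if each is visible from the nearer end of the other.
\end{definition}

A row can witness the visibility of only the $k$ nearest blocks on each side that have a heavy point in it. Also, moving a cut towards a block preserves visibility. This gives the following.

\begin{observation}\label{obs:visible}
At most $D/2$ blocks on each side of a cut are visible from it. Both blocks of a link are visible from every cut that separates them.
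\end{observation}

Our aim is to cover the links by small sets of blocks that rarely change with $\theta$.

\begin{lemma}\label{lem:groups}
Let $H=1+\log L$. There is a family of \emph{groups}, each a set of at most $2D^2$ blocks with an interval of thresholds called its \emph{lifetime}, such that:
\begin{enumerate}[(a)]
\item every link at threshold $\theta$ is contained in a group alive at $\theta$;
\item at every threshold, each block belongs to at most four living groups;
\item the sizes of all groups sum to $\Oh(D^3H^3L)$.
\end{enumerate}
\end{lemma}

We first distribute the links among the nodes of a tree, which limits the number of changes. We then cover the links of each node separately, which limits the size of the groups.

\paragraph{Tree on blocks.}
Let $\Tcol$ be the complete binary tree, with $H$ levels, whose leaves are the blocks from left to right. The blocks below a node $u$ form the subarray $\Span(u)$. Adapting~\cite{GGS}, we call a block \emph{active in $u$} if it lies below $u$ and is visible from one of the two ends of $\Span(u)$. At most $D$ blocks are active in a node. A block active in $u$ stays active on the whole path from $u$ down to its leaf.

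\begin{definition}[hosts]
The \emph{hosts} are chosen from the top down. The root is a host. Any other node $v$, whose nearest host among its proper ancestors is $u$, is a host if and only if no block below $v$ is active in $u$. We write $\host(z)$ for the nearest host among the ancestors of $z$, including $z$.
\end{definition}

Let $E_z(\theta)$ be the set of links whose two blocks have lowest common ancestor $z$. Let $\Gamma_u(\theta)$ be the union of $E_z(\theta)$ over all $z$ with $\host(z)=u$; it is empty if $u$ is not a host. For each $\theta$, the sets $\Gamma_u(\theta)$ partition the links.

\begin{lemma}\label{lem:hosts}
For every $\theta$, each block occurs in at most two of the sets $\Gamma_u(\theta)$, and at most $D^2H$ blocks occur in each of these sets.
\end{lemma}
\begin{proof}
Let $\beta$ occur in some link, and let $z$ be the highest node such that $\beta$ occurs in $E_z(\theta)$. By Observation~\ref{obs:visible}, $\beta$ is active in every node strictly below $z$ on the path to $\beta$. If one of these nodes is a host, let $v$ be the highest such node. As $\beta$ is active in $v$, no later node of the path is a host. So every link containing $\beta$ is assigned to $\host(z)$ or to $v$.

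If $\host(z)=u$, then $z=u$ or some block below $z$ is active in $u$. There are at most $D$ such nodes on each level. All blocks occurring in $E_z(\theta)$ are visible from the cut between the children of $z$, so each such node contributes at most $D$ blocks.
\end{proof}

\begin{lemma}\label{lem:changes}
There are $\Oh(DH^2L)$ pairs $(u,\theta)$ with $\Gamma_u(\theta)\ne\Gamma_u(\theta+1)$.
\end{lemma}
\begin{proof}
Every such pair is caused by a node $z$ for which $E_z$ or $\host(z)$ changes between $\theta$ and $\theta+1$. That change affects only the old and the new host of $z$, so it suffices to count these changes.

For each row and block, consider the number of its heavy points, capped at $k$. This number changes at most $k$ times. The set $E_z$ depends only on the capped numbers of the blocks below $z$. Each block has $H$ ancestors, so the sets $E_z$ change at most $mkLH$ times in total.

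Next, fix a node $v$ and a proper ancestor $u$. Some block below $v$ is active in $u$ if and only if, for some row and some end $c$ of $\Span(u)$, the row has a heavy point in $\Span(v)$ and fewer than $k$ heavy points between $\Span(v)$ and $c$. For the `if' direction, take the block below $v$ nearest to $c$ that has a heavy point in this row. For a fixed row and end, the condition holds on an interval of thresholds. Hence the statement `some block below $v$ is active in $u$' changes its truth value at most $4m$ times. The node $\host(z)$ is determined by the at most $H^2$ statements concerning pairs of ancestors of $z$. It thus changes at most $4mH^2$ times, and $\Tcol$ has fewer than $2L$ nodes.
\end{proof}

\paragraph{Small groups.}
The next step is an instance of the tree-partition, or domino decomposition, technique~\cite{DO,BE}.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a set of links at one threshold, and let $V$ be the set of blocks occurring in it. There is a family of subsets of $V$, each of size at most $2D^2$, such that every link of $\Gamma$ lies in one of them and every block lies in at most two.
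\end{lemma}
\begin{proof}
List $V$ from left to right. We recurse on nonempty contiguous sublists $I$, starting with $V$. Let $P(I)$ consist of the blocks of $I$ joined by $\Gamma$ to a block outside $I$; if there are none, let it consist of one arbitrary block of $I$. Observation~\ref{obs:visible}, applied to the two ends of $I$, gives $|P(I)|\le D$. Removing $P(I)$ breaks $I$ into at most $D+1$ sublists, its \emph{children}. For each $I$, output the union of $P(I)$ and the sets $P(I')$ of its children. It has at most $D(D+2)\le2D^2$ blocks.

The sets $P(I)$ partition $V$, so each block is output at most twice. Given a link, take the deepest $I$ containing both its blocks. If one of them is not in $P(I)$, it lies in a child $I'$ that misses the other, and so it belongs to $P(I')$. Hence the set output for $I$ contains the link.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
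For every node $u$ and every maximal interval $J$ of thresholds on which $\Gamma_u$ is constant, apply Lemma~\ref{lem:cover} to $\Gamma_u$. The resulting sets become groups with lifetime $J$. This gives~(a), and~(b) follows from Lemma~\ref{lem:hosts}. By Lemma~\ref{lem:changes} there are $\Oh(DH^2L)$ pairs $(u,J)$. The groups of each pair have total size at most $2D^2H$, which gives~(c).
\end{proof}

\section{Comparing Decisive Pairs}\label{sec:compare}

We first compare points that lie in different blocks. Two applications of this structure leave subarrays small enough to be handled directly.

\subsection{The Baseline Structure}\label{sec:baseline}

\begin{lemma}\label{lem:baseline}
If $(D\log(2n))^4\le B\le n$, then there is an encoding of $\Oh(mn\log D)$ bits with the guarantee of Lemma~\ref{lem:compare} for pairs of points in different blocks.
\end{lemma}

\paragraph{Chains and runs.}
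The \emph{left count} of a point is the number of heavier points in its row between it and the left end of its block. The \emph{right count} is symmetric. Given a block, a row, a side and $j\in[0\dd k-1]$, the points of this block and row whose count on this side equals $j$ form a \emph{chain}. A block has at most $D$ chains, and a point lies in at most two. Chains take over the role of the quarter-rows of~\cite{GGS}.

\begin{observation}\label{obs:chain}
Along a chain, the weights increase with the distance from the end of the block that defines it.
\end{observation}
\begin{proof}
If a farther point were lighter than a nearer point $p$, its count would include $p$ and the $j$ points counted for $p$, and would exceed $j$.
\end{proof}

Take the groups of Lemma~\ref{lem:groups}. For a block $\beta$, split $[1\dd mn]$ just before and just after the lifetime of every group containing $\beta$. Call the resulting intervals the \emph{epochs} of $\beta$. Each epoch is contained in, or disjoint from, each of these lifetimes. The points of a chain of $\beta$ with weights in one epoch, if there are any, form a \emph{run}. The run \emph{belongs} to a group if the group contains $\beta$ and its lifetime contains the epoch. By Lemma~\ref{lem:groups}(b), a run belongs to at most four groups.

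\paragraph{Stored structures.}
For a group $K$, let $P_K$ be the set of points in its blocks whose weights lie in its lifetime. We store the following.
\begin{enumerate}[(1)]
\item Both counts of every point, capped at $k$.
\item For each group $K$ and each chain $C$ meeting $P_K$, the set of ranks that the points of $C\cap P_K$ have in $P_K$, ordered by increasing weight. It is stored by Lemma~\ref{lem:sets}.
\item For each side and $j<k$, the set of row-major indices of all points with count $j$ on that side, also by Lemma~\ref{lem:sets}. By Observation~\ref{obs:chain}, every run consists of consecutive elements of such a set. A bit vector over the elements marks where the runs start.
\item For each run, in the same order, a record with its length and its maximum weight. For each group $K$ to which the run belongs, the record also holds an identifier of $K$, a pointer to the set in~(2) for $K$ and the chain $C$ of the run, and the number of points of $C\cap P_K$ lighter than the whole run.
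\end{enumerate}
Consider a point and a side on which its count is below $k$. From~(1) and~(3) we find the record of its run and its position in the run by column. Observation~\ref{obs:chain} converts this into its position by weight. For any group $K$ of the run, we add the offset from~(4) and select in~(2) to get the rank of the point in $P_K$. All this takes $\Oh(1)$ time.

\paragraph{Query algorithm.}
Given two points in different blocks, we use for each of them the side facing the other point.
\begin{enumerate}[(i)]
\item If one of the points has count at least $k$, return the other one.
\item Otherwise, if their two runs belong to a common group $K$, return the point of larger rank in $P_K$.
\item Otherwise, return the point whose run has the larger maximum weight.
\end{enumerate}
This takes $\Oh(1)$ time. To check correctness, let the pair $p,q$ be decisive, with $w(p)<w(q)$. The points counted for $q$ lie in $\rect(p,q)$ and are heavier than both points, so the count of $q$ is below $k$. Thus step~(i) can only return $q$, and clearly the same holds for step~(ii).

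Suppose that step~(iii) returns $p$, and put $\theta=w(q)$. The run of $p$ contains the weight $w(p)<\theta$, and its maximum exceeds $\theta$. Hence $\theta$ lies in the epochs of both runs. At threshold $\theta$, the block of $p$ has a heavy point in the row of $p$, namely the maximum of the run, and $q$ itself is heavy. In each of the two rows, the heavy points between the two blocks lie in $\rect(p,q)$ and are heavier than $q$, so there are fewer than $k$ of them. The blocks therefore form a link, and some group alive at $\theta$ contains both. Both runs belong to this group, so step~(iii) is not reached, a contradiction.

\paragraph{Space analysis.}
The assumption on $B$ implies $m,k\le n$ and $k\log(2n)\le n$. In particular, weights, identifiers and pointers take $\Oh(\log n)$ bits.

Part~(1) takes $\Oh(mn\log(2k))$ bits. So does part~(3), by Lemma~\ref{lem:sum}, including $\Oh(k)$ pointers. In part~(2), a group $K$ has at most $2D^3$ sets, of total size at most $2|P_K|$. They take $\Oh(|P_K|\log D)$ bits by Lemma~\ref{lem:sum}, and $\sum_K|P_K|\le4mn$ by Lemma~\ref{lem:groups}(b).

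Finally, Lemma~\ref{lem:groups}(c) bounds the total number of epochs by $\Oh(D^3H^3L)$, and each epoch gives at most $D$ runs. Since $H\le\log(2n)$, there are $\Oh(D^4H^3n/B)=\Oh(n/\log n)$ runs. Part~(4) thus takes $\Oh(n)$ bits, and Lemma~\ref{lem:baseline} follows.

\subsection{The Full Structure}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $f(\ell)$ be the least power of two that is at least $(D\log(2\ell))^4$. Put $B_1=\min\{n,f(n)\}$ and $B_2=\min\{B_1,f(B_1)\}$. Apply Lemma~\ref{lem:baseline} to the whole array with block width $B_1$. Apply it again inside each of these blocks, with local ranks as weights and block width $B_2$. An application that would have a single block is skipped. The total space is $\Oh(N\log D)$.

A decisive pair stays decisive in any subarray containing it, so only pairs inside one inner block remain. As $\log(2B_1)=\Oh(\log D+\lambda)$, an inner block has $mB_2=(D\lambda)^{\Oh(1)}$ points. If $D\ge\lambda$, we store the rank of each point in its inner block, using $\Oh(\log D)$ bits per point. If $D<\lambda$, we encode the inner blocks by Lemma~\ref{lem:tiny}. The columns of the two query points tell us which of the three structures to consult.
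\end{proof}

\section{Construction of Local Primitives}\label{sec:primitives}

Only Lemmas~\ref{lem:split}--\ref{lem:tile} remain to be proved. They rely on dyadic decomposition, tabulation, and range trees of large degree~\cite{BM}, respectively. An interval is \emph{dyadic} if it has the form $[i2^j+1\dd(i+1)2^j]$.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Call an interval \emph{anchored} if it is a prefix or a suffix of a dyadic interval, and \emph{aligned} if it is a union of dyadic intervals of length $t$. An anchored interval is specified by a dyadic length, a direction and its free endpoint. A side of length $a$ therefore has $\Oh(a\log(2\ell))$ anchored intervals, of which $\Oh((a/t)\log(2\ell))$ are aligned.

Store the sorted list for every rectangle with both sides anchored and at least one side aligned. The lists occupy slots of $\Oh(\kappa\log(2\ell))$ bits, indexed by the specifications of the two sides. There are $\Oh(s\log^2(2\ell)/t)$ slots, so the space is $\Oh(s)$.

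Given a rectangle, cut each side into at most one aligned interval and at most two intervals that do not cross a tile boundary. Cut each of these that is not dyadic at the midpoint of the smallest dyadic interval containing it. This takes one most-significant-bit computation, yields two anchored intervals, and preserves alignment. We obtain at most $36$ products of intervals. A product with an aligned side has a stored list, and every other product lies in one tile.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiny}]
By~\eqref{eq:count} with $\Delta=4mk$, arrays of the given shape have $2^{\Oh(s\log D)}$ different answer tables. Encode an array by the index of its answer table. There are also at most $s!=N^{o(1)}$ indices, so an index fits in a word. For every index, the shared table holds the answer table itself. For every pair $p,q$, it also holds the one that occurs first in the answer for $\rect(p,q)$, or an arbitrary one if neither occurs. This orders the decisive pairs by Observation~\ref{obs:decisive}, and takes $s!\cdot s^{\Oh(1)}=o(N)$ bits.
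\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
Replace the weights by their ranks, and store the point of each rank. Let $b\ge2$ be the least power of two with $b\ge s^{\delta/3}$. Call a dyadic interval \emph{canonical} if its length is a power of $b$. There are $\Oh(1)$ canonical lengths, and every interval is a disjoint union of $\Oh(b)$ canonical intervals. For each product of two canonical intervals, store its ranks in sorted order. Each point occurs in $\Oh(1)$ lists, so the space is $\Oh(s\log(2s))$. Products of the same shape have lists of the same length, so the lists can be addressed directly.

A query rectangle is a disjoint union of $\Oh(b^2)$ such products. Binary searches in their lists count its points above a given rank. An outer binary search then finds the $r$-th heaviest point in $\Oh(b^2\log^2(2s))=\Oh(s^\delta)$ time. The $r$ heaviest points form suffixes of the lists. We collect their ranks and radix sort them in base $b$, using $\Oh(1)$ passes of $\Oh(b+r)$ time each.
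\end{proof}

\end{document}
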